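\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ham}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Stability for the HMF model: a short proof]{A short proof of the nonlinear stability criterion for the HMF model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lemou, Luz and M\'ehats proved a quantitative stability inequality for the inhomogeneous steady states of the Hamiltonian Mean Field (HMF) model which decrease with the microscopic energy and satisfy the criterion $\kappa_0<1$. We give a short, self-contained proof of their theorem, under the same assumptions and for compact or non compact support. It rests on one elementary inequality for the level sets of the distribution function. One choice of test function in this inequality controls the magnetization, and another controls the $L^1$ distance. Generalized rearrangements, the reduced energy functional and the refined Hardy--Littlewood inequality are not needed.
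\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{The HMF model}
This paper concerns the orbital stability of magnetized equilibria of the Hamiltonian Mean Field (HMF) model \cite{AR}, a kinetic equation for particles on a circle which attract each other through a cosine potential. For equilibria that decrease with the microscopic energy, linear stability is governed by a single number $\kappa_0$, see \cite{CC,Og}. Lemou, Luz and M\'ehats \cite{LLM} showed that $\kappa_0<1$ implies nonlinear stability, using rearrangement methods designed for the gravitational Vlasov--Poisson system \cite{LMR,Le}. They studied the unstable regime in \cite{LLM2}. Recent works address the linearized flow \cite{BGHP} and the large time nonlinear dynamics \cite{FRS} near inhomogeneous states. Our purpose is to give an elementary proof of the main theorem of \cite{LLM}.

The unknown $f(t,\theta,v)\geq0$, with $\theta\in\TT=\RR/2\pi\mathbb Z$ and $v\in\RR$, satisfies
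\begin{equation}\label{hmf}
\partial_tf+v\,\partial_\theta f-\partial_\theta\phi_f\,\partial_vf=0,\qquad f(0)=f_{\rm init}.
\end{equation}
The potential $\phi_f$ and the magnetization $M_f$ are
\[
\phi_f(\theta)=-M_f\cdot u(\theta),\qquad M_f=\iint u(\theta)f\,d\theta dv,\qquad u(\theta)=(\cos\theta,\sin\theta)^T.
\]
We write $M_f=|M_f|\,u(\theta_f)$. The flow preserves the energy
\[
\ham(f)=\frac12\iint v^2f\,d\theta dv-\frac12|M_f|^2
\]
and the measures of the level sets,
\[
\mu_f(s)=\big|\{(\theta,v)\in\TT\times\RR:\ f(\theta,v)>s\}\big|,\qquad s\geq0.
\]
We denote by $\mathcal E$ the set of nonnegative functions in $L^1((1+v^2)d\theta dv)$.

\subsection{Statement of the main result}
Let $f_0\in\mathcal E$ be a steady state such that
\begin{equation}\label{steady}
f_0=F(e_0),\qquad e_0(\theta,v)=\frac{v^2}{2}-m_0\cos\theta,\qquad M_{f_0}=(m_0,0)^T,\quad m_0>0.
\end{equation}
The two assumptions below are those of \cite{LLM}.

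\begin{assumption}\label{hypF}
The profile $F$ is continuous on $\RR$ and tends to $0$ at $+\infty$. For some $e_*\in\RR\cup\{+\infty\}$, it is $\mathcal C^1$ with $F'<0$ on $(-\infty,e_*)$, and it vanishes for $e\geq e_*$. If $e_*=m_0$, then in addition
\begin{equation}\label{hyplog}
\int_{-m_0}^{m_0}\log(m_0-e)F'(e)\,de<+\infty.
\end{equation}
\end{assumption}

Since $f_0\neq0$, we have $e_*>-m_0$. For $e>-m_0$, $e\neq m_0$, the average of $\cos\theta$ at energy $e$ is
\[
p(e)=\frac{\int\cos\theta\,(e+m_0\cos\theta)^{-1/2}\,d\theta}{\int(e+m_0\cos\theta)^{-1/2}\,d\theta},
\]
both integrals being over $\{\theta\in\TT: e+m_0\cos\theta>0\}$. We set $p(e)=0$ for the other values of $e$, so that $|p|\leq1$ everywhere.

\begin{assumption}[Stability criterion]\label{crit}
One has
\begin{equation}\label{kappa}
\kappa_0:=\iint|F'(e_0)|\,\big(\cos\theta-p(e_0)\big)^2\,d\theta dv<1.
\end{equation}
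\end{assumption}

The statement involves the usual rearrangements
\[
f^\sharp(r)=\inf\{s\geq0:\mu_f(s)\leq r\},\qquad f^*(\theta,v)=f^\sharp\big(V(\sqrt{\theta^2+v^2})\big),
\]
where $\TT$ is identified with $[0,2\pi]$ and $V(R)=|B(0,R)\cap(\TT\times\RR)|$. As $\mu_f$ is right-continuous, $\{f^*>s\}=\{V(\sqrt{\theta^2+v^2})<\mu_f(s)\}$. The sets $\{f^*>s\}$ and $\{f_0^*>s\}$ are therefore nested, with measures $\mu_f(s)$ and $\mu_{f_0}(s)$. Hence
\begin{align}
\beta_{f^*,f_0^*}(s)&:=\big|\{f^*\leq s<f_0^*\}\big|=\big(\mu_{f_0}(s)-\mu_f(s)\big)_+\quad\mbox{for }s>0,\label{beta}\\
d(f)&:=\|f^*-f_0^*\|_{L^1}=\int_0^{+\infty}|\mu_f(s)-\mu_{f_0}(s)|\,ds.\label{d}
\end{align}
Nothing else about rearrangements will be used.

\begin{theorem}[Lemou--Luz--M\'ehats \cite{LLM}]\label{main}
Let $f_0$ be as in \eqref{steady} and satisfy Assumptions \ref{hypF} and \ref{crit}. There are constants $\delta,C>0$, depending only on $f_0$, such that every $f\in\mathcal E$ with $|M_f-M_{f_0(\cdot-\theta_f)}|<\delta$ satisfies
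\begin{multline}\label{stab}
\|f-f_0(\cdot-\theta_f)\|_{L^1}^2\leq C\Big(\ham(f)-\ham(f_0)+C(1+\|f\|_{L^1})\|f^*-f_0^*\|_{L^1}\\
+C\int_0^{+\infty}s^2\big(f_0^\sharp(s)-f^\sharp(s)\big)_+ds+C\int_0^{+\infty}\mu_{f_0}(s)^2\beta_{f^*,f_0^*}(s)\,ds\Big).
\end{multline}
If $f_0$ has compact support, then
\begin{equation}\label{stabc}
\|f-f_0(\cdot-\theta_f)\|_{L^1}^2\leq C\Big(\ham(f)-\ham(f_0)+C(1+\|f\|_{L^1})\|f^*-f_0^*\|_{L^1}\Big).
\end{equation}
\end{theorem}

\begin{remark}
The condition on $f$ reads $\big||M_f|-m_0\big|<\delta$. Under this condition, we shall obtain the theorem from the bounds
\begin{equation}\label{precise}
(|M_f|-m_0)^2\leq\frac{4X(f)}{1-\kappa_0},\qquad
\|f-f_0(\cdot-\theta_f)\|_{L^1}\leq d(f)+\left(\frac{48K\,X(f)}{1-\kappa_0}\right)^{1/2}.
\end{equation}
Here $K$ is the constant \eqref{K}, and $X$ is the conserved quantity
\begin{equation}\label{X}
X(f)=\ham(f)-\ham(f_0)+(m_0+2)\,d(f)+\int_0^{+\infty}\mu_{f_0}^2\,\beta_{f^*,f_0^*}\,ds.
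\end{equation}
\end{remark}

The proof in \cite{LLM} rearranges $f$ and $f_0$ with respect to $v^2/2+\phi_f$. This produces a reduced functional of $|M_f|$, which is shown to be $\mathcal C^2$ through a study of the area enclosed by the pendulum orbits and of its inverse function. The $L^1$ distance is then recovered from the refined Hardy--Littlewood inequality of \cite{Le}, whose constant is estimated using convexity and concavity properties of that area. We replace all these steps by two applications of Proposition \ref{key}, which is a pointwise inequality, integrated. The only function that we expand to second order is $y\mapsto y_+^{3/2}$, and the separatrix enters only through the convergence of one integral.

The ideas behind this proposition have a history. It combines the layer cake formula with the argument of the bathtub principle \cite[Theorems 1.13 and 1.14]{LL}. Quantitative comparisons of sets by means of a conserved moment occur in \cite{MP,SV,Le}. Bounding an energy--Casimir functional from below by convex duality, with multipliers adapted to the perturbation so that orbit averages appear, is the supporting functional method of Wolansky and Ghil \cite{WG}; see also \cite{Lin,GL}. What we add is to use this duality on each level set and at each fixed angle. There it is explicit, and the multiplier need only be bounded and measurable.

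Section \ref{sec2} proves the basic inequality and relates it to the energy. We apply it to the magnetization in Section \ref{sec3} and to $f-f_0$ in Section \ref{sec4}. The two estimates are combined in Section \ref{sec5}.

\subsection{Orbital stability of $f_0$}
We first indicate how \eqref{precise} gives stability, by the continuity argument of \cite{LLM}. Among subsets of $\TT\times\RR$ of measure $\mu$, the strip $|v|<\mu/4\pi$ has the smallest integral of $v^2$, namely $\mu^3/48\pi^2$. Applying this to the level sets of $f_0$ shows that $\mu_{f_0}^3$ is integrable. By \eqref{beta} and \eqref{d}, for every $L>0$,
\[
\int_0^{+\infty}\mu_{f_0}^2\,\beta_{f^*,f_0^*}\,ds\leq L^2d(f)+\int_{\{\mu_{f_0}>L\}}\mu_{f_0}^3\,ds.
\]
Moreover $d(f)\leq\|f-f_0\|_{L^1}$, see \eqref{cake} below. So $X$ is finite on $\mathcal E$, and $X(f)$ and $d(f)$ tend to $0$ with $\|(1+v^2)(f-f_0)\|_{L^1}$.

Let $f(t)\in\mathcal E$ be a solution of \eqref{hmf} with $M_{f(t)}$ continuous, $\mu_{f(t)}=\mu_{f_{\rm init}}$ and $\ham(f(t))\leq\ham(f_{\rm init})$. Then $d(f(t))=d(f_{\rm init})$ and $X(f(t))\leq X(f_{\rm init})$. If $\|(1+v^2)(f_{\rm init}-f_0)\|_{L^1}$ is small enough, we have $\big||M_{f_{\rm init}}|-m_0\big|<\delta$ and $4X(f_{\rm init})<(1-\kappa_0)\delta^2$. The first bound in \eqref{precise} then prevents $\big||M_{f(t)}|-m_0\big|$ from ever reaching $\delta$, and the second gives
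\[
\sup_{t\geq0}\|f(t)-f_0(\cdot-\theta_{f(t)})\|_{L^1}\leq d(f_{\rm init})+\left(\frac{48K\,X(f_{\rm init})}{1-\kappa_0}\right)^{1/2}.
\]

\section{The level set functional}\label{sec2}
In this section we introduce a nonnegative functional $D(f)$, which measures the cost of moving the level sets of $f_0$ to those of $f$. We bound it first from below, then from above. Triple integrals are taken over $(\theta,v,s)\in\TT\times\RR\times(0,+\infty)$.

\subsection{The basic inequality}
Let $s_0=F(-m_0)=\max f_0$, and set
\[
E(s)=\begin{cases}F^{-1}(s)&\mbox{if }0<s<s_0,\\ -m_0-1&\mbox{if }s\geq s_0,\end{cases}
\qquad\qquad y(\theta,s)=E(s)+m_0\cos\theta.
\]
Then, for all $s>0$,
\begin{equation}\label{level}
f_0(\theta,v)>s\quad\Longleftrightarrow\quad v^2/2<y(\theta,s).
\end{equation}
For $f\in\mathcal E$, the function $\sigma_f(\theta,v,s)=\one_{f(\theta,v)>s}-\one_{f_0(\theta,v)>s}$ satisfies
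\begin{equation}\label{cake}
\int\sigma_f\,ds=f-f_0,\qquad\int|\sigma_f|\,ds=|f-f_0|,\qquad\iint\sigma_f\,d\theta dv=\mu_f-\mu_{f_0}.
\end{equation}
By \eqref{level}, $\sigma_f\leq0$ where $v^2/2<y$, and $\sigma_f\geq0$ elsewhere. We may thus define
\begin{equation}\label{D}
D(f)=\iiint\Big(\frac{v^2}2-y\Big)\sigma_f\,d\theta dvds=\iiint\Big|\frac{v^2}2-y\Big|\,|\sigma_f|\,d\theta dvds.
\end{equation}
Finally, for real numbers $y$ and $z$, let
\[
\Psi(y)=\int_\RR\Big(y-\frac{v^2}2\Big)_+dv=\frac{4\sqrt2}{3}\,y_+^{3/2},\qquad Q(y,z)=\Psi(y+z)-\Psi(y)-z\Psi'(y).
\]
Note that $\Psi'(y)=2\sqrt{2y_+}$ is the length of $\{v:v^2/2<y\}$. Also $\Psi''(y)=\sqrt{2/y}$ for $y>0$ and $\Psi''(y)=0$ for $y<0$.

\begin{proposition}\label{key}
For every $f\in\mathcal E$ and every bounded measurable function $z=z(\theta,s)$ with $z\leq1$,
\begin{equation}\label{keyineq}
\iiint z\,\sigma_f\,d\theta dvds\leq D(f)+\int_0^{s_0}\!\!\int_\TT Q\big(y(\theta,s),z(\theta,s)\big)\,d\theta ds.
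\end{equation}
\end{proposition}

\begin{proof}
Put $w=y+z-v^2/2$. Since $w\one_{f>s}\leq w_+$, we get from \eqref{level}
\[
z\sigma_f=\Big(\frac{v^2}2-y\Big)\sigma_f+w\sigma_f\leq\Big(\frac{v^2}2-y\Big)\sigma_f+\big(w_+-w\one_{v^2/2<y}\big).
\]
The left side is integrable by \eqref{cake}, and both terms on the right are nonnegative. The integral in $v$ of the last one is $Q(y,z)$. It vanishes for $s\geq s_0$, because then $y\leq-1$ and $y+z\leq0$. Integrating in all variables gives \eqref{keyineq}.
\end{proof}

To use \eqref{keyineq}, we need to dominate its last term. This is done by the following calculus lemma, proved in the Appendix.

\begin{lemma}\label{tech}
(i) For all real $y\neq0$ and $z$, one has $0\leq Q(y,z)\leq z^2\sqrt{2/|y|}$.

(ii) Under Assumption \ref{hypF},
\begin{equation}\label{K}
K:=\int_0^{s_0}\!\!\int_\TT\sqrt{\frac{2}{|y(\theta,s)|}}\,d\theta ds<+\infty.
\end{equation}
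\end{lemma}

\subsection{Comparison with the energy}

\begin{proposition}\label{energy}
If $f\in\mathcal E$ and $M_f=(m_0+h,0)^T$, then
\[
D(f)+d(f)\leq X(f)+\frac{h^2}2.
\]
\end{proposition}

\begin{proof}
We have $h=\iint\cos\theta\,(f-f_0)\,d\theta dv$, so expanding $|M_f|^2$ gives
\begin{equation}\label{expand}
\iiint e_0\,\sigma_f\,d\theta dvds=\iint e_0\,(f-f_0)\,d\theta dv=\ham(f)-\ham(f_0)+\frac{h^2}2.
\end{equation}
The triple integral converges absolutely by \eqref{cake}. Next,
\[
-m_0-1\leq E(s)\leq m_0+\mu_{f_0}(s)^2.
\]
Indeed, if $E(s)>m_0$, the set $\{f_0>s\}$ contains the strip $v^2/2<E(s)-m_0$, of measure $4\pi\sqrt{2(E(s)-m_0)}$. Since $v^2/2-y=e_0-E(s)$, it follows that for each $s>0$
\begin{align*}
\iint\Big(\frac{v^2}2-y\Big)\sigma_f\,d\theta dv&=\iint e_0\,\sigma_f\,d\theta dv+E\,(\mu_{f_0}-\mu_f)\\
&\leq\iint e_0\,\sigma_f\,d\theta dv+(m_0+1)|\mu_{f_0}-\mu_f|+\mu_{f_0}^2(\mu_{f_0}-\mu_f)_+.
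\end{align*}
We integrate in $s$ and use \eqref{expand}, \eqref{beta}, \eqref{d} and \eqref{X}.
\end{proof}

\section{Control of the magnetization}\label{sec3}
The criterion appears when \eqref{keyineq} is tested with a multiple of $\cos\theta$ minus its orbit average.

\begin{proposition}\label{magnet}
Under Assumptions \ref{hypF} and \ref{crit}, there is $\delta>0$, depending only on $f_0$, such that every $f\in\mathcal E$ with $M_f=(m_0+h,0)^T$ and $|h|<\delta$ satisfies
\[
h^2\leq D(f)+d(f)+\frac{1+\kappa_0}{4}\,h^2.
\]
\end{proposition}

\begin{proof}
Let $g(\theta,s)=\cos\theta-p(E(s))$, so that $|g|\leq2$, and let $|h|\leq1/2$. By \eqref{cake} and \eqref{d},
\[
\iiint hg\,\sigma_f\,d\theta dvds=h^2-h\int_0^{+\infty}p(E(s))\,(\mu_f-\mu_{f_0})\,ds\geq h^2-d(f).
\]
Proposition \ref{key} with $z=hg$ therefore yields
\[
h^2\leq D(f)+d(f)+q(h),\qquad q(h):=\int_0^{s_0}\!\!\int_\TT Q(y,hg)\,d\theta ds.
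\]
The function $q$ depends only on $f_0$. Wherever $y\neq0$, hence almost everywhere, Taylor's formula gives $h^{-2}Q(y,hg)\to\frac12\Psi''(y)g^2$ as $h\to0$. By Lemma \ref{tech}, these quotients are dominated by the integrable function $4\sqrt{2/|y|}$. Consequently
\[
\lim_{h\to0}\frac{q(h)}{h^2}=\frac12\int_0^{s_0}\!\!\int_\TT\Psi''(y)\,g^2\,d\theta ds=\frac{\kappa_0}{2}.
\]
To see the last equality, fix $\theta$ in \eqref{kappa} and substitute $s=F(e_0(\theta,v))$ on each of the two intervals $\{v:\pm v>0,\ e_0<e_*\}$. Each is mapped onto $\{s\in(0,s_0):y(\theta,s)>0\}$, with $e_0=E(s)$ and $|F'(e_0)|\,dv=ds/\sqrt{2y}$. Together they give the weight $2/\sqrt{2y}=\Psi''(y)$.

As $\kappa_0/2<(1+\kappa_0)/4$, we can choose $\delta\in(0,1/2]$ such that $q(h)\leq\frac{1+\kappa_0}4h^2$ for $|h|<\delta$.
\end{proof}

\section{Control of $f$}\label{sec4}
We now test \eqref{keyineq} with a constant.

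\begin{proposition}\label{L1}
Under Assumption \ref{hypF}, every $f\in\mathcal E$ satisfies
\[
\|f-f_0\|_{L^1}\leq d(f)+4\sqrt{K D(f)}.
\]
\end{proposition}

\begin{proof}
Let $\tilde f=\min(f,f_0)$ and $N=\iint(f_0-\tilde f)\,d\theta dv$. Since $\sigma_{\tilde f}=\min(\sigma_f,0)$, formula \eqref{D} shows that $D(\tilde f)\leq D(f)$. Apply Proposition \ref{key} to $\tilde f$ with $z=-\lambda$, where $\lambda\geq0$. By Lemma \ref{tech},
\[
\lambda N\leq D(f)+K\lambda^2.
\]
The choice $\lambda=N/(2K)$ gives $N^2\leq4KD(f)$. It remains to observe that, by \eqref{cake} and \eqref{d},
\[
\|f-f_0\|_{L^1}=2N+\iint(f-f_0)\,d\theta dv\leq2N+d(f).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}
Take $\delta$ from Proposition \ref{magnet}. Translating $f$ in $\theta$ changes neither $|M_f|$, $\ham(f)$ nor $\mu_f$, so we may assume $\theta_f=0$. Then $M_f=(m_0+h,0)^T$ with $|h|<\delta$. Propositions \ref{magnet} and \ref{energy} give
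\[
h^2\leq X(f)+\frac{h^2}2+\frac{1+\kappa_0}4h^2,\qquad\mbox{that is,}\qquad h^2\leq\frac{4X(f)}{1-\kappa_0}.
\]
In particular $X(f)\geq0$. By Proposition \ref{energy} again,
\[
D(f)\leq X(f)+\frac{h^2}2\leq\frac{3X(f)}{1-\kappa_0},
\]
and Proposition \ref{L1} completes the proof of \eqref{precise}.

Now let $C\geq\max\big(96K/(1-\kappa_0),\,m_0+3+\|f_0\|_{L^1}\big)$. We square the second bound in \eqref{precise} and use $d(f)\leq\|f_0\|_{L^1}+\|f\|_{L^1}$ to get
\begin{align*}
\|f-f_0\|_{L^1}^2&\leq C\big(X(f)+d(f)^2\big)\\
&\leq C\Big(\ham(f)-\ham(f_0)+(m_0+3+\|f_0\|_{L^1})(1+\|f\|_{L^1})\,d(f)\\
&\hspace{6cm}+\int_0^{+\infty}\mu_{f_0}^2\,\beta_{f^*,f_0^*}\,ds\Big).
\end{align*}
This implies \eqref{stab}, whose remaining integral is nonnegative.

If the support of $f_0$ is compact, of measure $S$, then $\mu_{f_0}\leq S$. By \eqref{beta} and \eqref{d}, the last integral is then at most $S^2d(f)$, and \eqref{stabc} holds with $C+S^2$ in place of $C$.\qed

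\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{tech}]
(i) The function $\Psi$ is convex, so $Q\geq0$. For $y\neq0$ and $x\in\RR$,
\[
|\sqrt{x_+}-\sqrt{y_+}|\leq|x-y|/\sqrt{|y|}.
\]
Indeed, for $y>0$ the left side equals $|x_+-y|/(\sqrt{x_+}+\sqrt y)$. For $y<0<x$ the claim is $\sqrt{x|y|}\leq x+|y|$. In the remaining case the left side is zero. Thus $|\Psi'(y+r)-\Psi'(y)|\leq2|r|\sqrt{2/|y|}$, and we integrate in $r$ between $0$ and $z$.

(ii) The substitution $s=F(e)$ gives
\[
K=\sqrt{\frac2{m_0}}\int_{-m_0}^{e_*}I\Big(\frac e{m_0}\Big)|F'(e)|\,de,\qquad I(c)=2\int_0^\pi\frac{d\theta}{\sqrt{|c+\cos\theta|}}.
\]
On each half of $(0,\pi)$, put $x=1-|\cos\theta|$, so that $\sin^2\theta\geq x$. For $c\neq\pm1$ we obtain, with sums over $b=|1+c|$ and $b=|1-c|$,
\[
I(c)\leq2\sum_b\int_0^1\frac{dx}{\sqrt{x\,|x-b|}}=2\sum_b\int_0^{1/b}\frac{dr}{\sqrt{r\,|r-1|}}\leq C_0\sum_b\Big(1+\log_+\frac1b\Big),
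\]
where $C_0$ is an absolute constant. Since $\int_{-m_0}^{e_*}|F'|\,de=s_0$, it suffices to check that
\[
\int_{-m_0}^{e_*}|F'(e)|\log_+\frac1{|e-a|}\,de<+\infty\qquad\mbox{for }a=\pm m_0.
\]
If $a<e_*$, this holds because $F'$ is bounded near $a$. If $a>e_*$, the logarithm is bounded on the domain of integration. If $a=e_*$, then $a=m_0$ because $e_*>-m_0$, and the integral converges by \eqref{hyplog}.
\end{proof}

\end{document}
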